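\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\er}{\mathbb{R}}
\newcommand{\cee}{\mathbb{C}}
\newcommand{\lam}{\lambda}
\newcommand{\K}{\widetilde K}
\renewcommand{\P}{\widetilde P}
\newcommand{\Q}{\widetilde Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Average characteristic polynomials in the two-matrix model\\ by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the two-matrix model, two Hermitian $n\times n$ matrices $M_1,M_2$ have joint
density proportional to $\exp(\textrm{Tr}(-V(M_1)-W(M_2)+\tau M_1M_2))$. The
average of a ratio of products of their characteristic polynomials is known to
be a determinant of biorthogonal polynomials, their Cauchy transforms and four
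kernels. We give a short proof of this formula in the full form stated by
Delvaux. The two sides are the values of one bordered Gram determinant in two
pairs of bases. Apart from Heine's formula, the proof uses only Vandermonde
determinants and row operations. It needs no induction, no limits and no
Cauchy-Vandermonde identity.
\end{abstract}

\section{Introduction and statement of results}
\label{section:introduction}

\subsection{The two-matrix model}

Fix real polynomials $V$ and $W$ of even degree with positive leading
coefficients, and a real number $\tau\neq0$. (For $\tau=0$ the kernels below are
not defined.) The \emph{two-matrix model} is the probability measure
\begin{equation}\label{model}
\frac{1}{Z_n}\exp\left(\textrm{Tr}(-V(M_1)-W(M_2)+\tau M_1M_2)\right)\ dM_1\ dM_2
\end{equation}
on pairs of Hermitian $n\times n$ matrices. If $V$ and $W$ are both quadratic,
then $|\tau|$ must be small enough for $Z_n$ to be finite. The weight
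$$ \omega(\xi,\eta)=e^{-V(\xi)-W(\eta)+\tau\xi\eta} $$
then has finite moments of all orders.

By the \emph{Harish-Chandra formula} \cite{Mehta}, the eigenvalues
$\lam_1,\ldots,\lam_n$ of $M_1$ and $\mu_1,\ldots,\mu_n$ of $M_2$ have the joint
density
\begin{equation}\label{density}
\frac{1}{\widetilde Z_n}\,\Delta(\lam)\,\Delta(\mu)\,
\det\left(\omega(\lam_i,\mu_j)\right)_{i,j=1}^n,
\qquad \Delta(\lam):=\prod_{i<j}(\lam_j-\lam_i),
\end{equation}
where $\widetilde Z_n$ is a constant.

\subsection{Biorthogonal polynomials and kernels}

For rational functions $f(\xi)$ and $g(\eta)$ without real poles, put
$$ \langle f,g\rangle=\iint_{\er^2} f(\xi)g(\eta)\,\omega(\xi,\eta)\ d\xi\ d\eta. $$
The \emph{biorthogonal polynomials} $p_i$ and $q_i$ are monic of degree $i$ and
satisfy
\begin{equation}\label{bior}
\langle p_i,q_j\rangle=h_i^2\,\delta_{i,j},\qquad h_i^2\neq 0.
\end{equation}
Their existence and uniqueness are shown in \cite{EMcL}. We write
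$H_k=h_0^2h_1^2\cdots h_{k-1}^2$. Empty products and empty determinants are equal
to $1$ throughout.

Our notation follows Delvaux \cite{Del}. For $v,w\in\cee\setminus\er$ we have the
Cauchy transforms
$$ \P_i(w)=\Big\langle p_i,\frac{1}{w-\eta}\Big\rangle,\qquad
\Q_i(v)=\Big\langle \frac{1}{v-\xi},q_i\Big\rangle . $$
For an integer $m\geq0$, the four \emph{kernels of index $m$} are
\begin{align}
\label{K11}\K_{1,1}(x,v)&=\sum_{a=0}^{m-1}\frac{p_a(x)\Q_a(v)}{h_a^2}-\frac{1}{v-x},\\
\label{K12}\K_{1,2}(x,y)&=\sum_{a=0}^{m-1}\frac{p_a(x)q_a(y)}{h_a^2},\\
\label{K21}\K_{2,1}(w,v)&=\sum_{a=0}^{m-1}\frac{\P_a(w)\Q_a(v)}{h_a^2}
-\Big\langle\frac{1}{v-\xi},\frac{1}{w-\eta}\Big\rangle,\\
\label{K22}\K_{2,2}(w,y)&=\sum_{a=0}^{m-1}\frac{\P_a(w)q_a(y)}{h_a^2}-\frac{1}{w-y}.
\end{align}
They are Cauchy-type transforms of the kernels of Eynard and Mehta \cite{EM}.

\subsection{Average characteristic polynomials}

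Let $I,J,K,L\geq0$ be integers. Choose \emph{external sources} $x_i,y_j\in\cee$
and $v_k,w_l\in\cee\setminus\er$ such that $x_1,\ldots,x_I,v_1,\ldots,v_K$ are
distinct and $y_1,\ldots,y_J,w_1,\ldots,w_L$ are distinct. We want to compute
\begin{equation}\label{average}
P_n^{[I,J,K,L]}=\mathbb E\left[
\frac{\prod_{i=1}^I\det(x_i-M_1)\,\prod_{j=1}^J\det(y_j-M_2)}
{\prod_{k=1}^K\det(v_k-M_1)\,\prod_{l=1}^L\det(w_l-M_2)}\right],
\end{equation}
the expectation being taken in \eqref{model}. For one or two sources the answer
is one of the functions just defined, up to a simple factor. For example,
\begin{equation}\label{examples}
P_n^{[1,0,0,0]}=p_n(x_1),\qquad
P_n^{[0,0,1,0]}=\frac{\Q_{n-1}(v_1)}{h_{n-1}^2},\qquad
P_n^{[1,0,1,0]}=(x_1-v_1)\K_{1,1}(x_1,v_1),
\end{equation}
where the kernel has index $n$. To state the general formula, set
$$ N_1=n+I-K,\qquad N_2=n+J-L,\qquad
R=\frac{\prod_{i,k}(x_i-v_k)\,\prod_{j,l}(y_j-w_l)}
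{\Delta(x)\,\Delta(y)\,\prod_{k<l}(v_k-v_l)\,\prod_{k<l}(w_k-w_l)}. $$

\begin{theorem}\label{theorem:gen} (The general case:)
Assume $N_1,N_2\geq0$, and give the kernels any index $m$ with
$\min(N_1,N_2)\leq m\leq\max(N_1,N_2)$. Then
\begin{equation}\label{main}
P_n^{[I,J,K,L]}=(-1)^{(I+K)L}\,\frac{H_{\min(N_1,N_2)}}{H_n}\,R\,\det\mathcal K .
\end{equation}
If $N_1\geq N_2$, the matrix is
\begin{equation}\label{matrix:a}
\mathcal K=\begin{pmatrix}
\K_{1,1}(x_i,v_k)&\K_{2,1}(w_l,v_k)\\
\K_{1,2}(x_i,y_j)&\K_{2,2}(w_l,y_j)\\
p_a(x_i)&\P_a(w_l)
\end{pmatrix},
\end{equation}
with block rows indexed by $k$, by $j$ and by $a=N_2,\ldots,N_1-1$, and block
columns indexed by $i$ and by $l$. If $N_2\geq N_1$, the matrix is
\begin{equation}\label{matrix:b}
\mathcal K=\begin{pmatrix}
\K_{1,1}(x_i,v_k)&\K_{1,2}(x_i,y_j)\\
\K_{2,1}(w_l,v_k)&\K_{2,2}(w_l,y_j)\\
\Q_b(v_k)&q_b(y_j)
\end{pmatrix},
\end{equation}
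with block rows indexed by $i$, by $l$ and by $b=N_1,\ldots,N_2-1$, and block
columns indexed by $k$ and by $j$.
\end{theorem}

This is \cite[Theorem~1.6]{Del}. The index $m$ is called $n+p$ there, and the
factor in front of $R$ in \eqref{main} is called $C$. Theorems 1.2--1.5 of
\cite{Del}, which include \eqref{examples}, are special cases.

Formulas of this kind for the $1$-matrix model are found in \cite{BH,FS,BDS}.
For weights in two variables there are several earlier proofs.
Berg\`ere \cite{Ber} treats complex matrix models by a recursive argument.
Delvaux \cite{Del} starts from a Riemann-Hilbert problem and Christoffel
formulas, and then moves sources to the denominator by induction.
Before \cite{Del}, Harnad and Orlov \cite{HO1} had obtained the formula for
general measures. They combine a multivariate partial fraction expansion with the
Cauchy-Binet formula, and reassemble the resulting sum over cosets into a
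determinant. Their second proof \cite{HO2} uses free fermions and Wick's theorem.
Babinet and Kimura \cite{BK} derive formulas of this type from Schur polynomial
expansions.

The simplest earlier argument that we know, and the closest to ours, is that of
Kieburg and Guhr \cite[Section~3.2]{KG}. It is written for $\eta=\overline\xi$,
but this is not essential. They write the integrand as a product of two
Cauchy-Vandermonde determinants, following Basor and Forrester \cite{BF}. They
integrate it by an extension of Andr\'eief's identity, proved for this purpose,
and take a Schur complement. This settles the case $N_1=N_2$. For $N_1\neq N_2$
they add auxiliary sources and remove them again by l'H\^opital's rule.

Of these four steps we keep only the Schur complement. Heine's formula expresses
\eqref{average} as an $n\times n$ Gram determinant of rational functions that
have poles at the $v_k$ or $w_l$ and zeros at the $x_i$ or $y_j$. We drop the
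conditions on the zeros and record them as a border of the Gram matrix. In one
pair of bases the bordered matrix is block triangular and gives the left side of
\eqref{main}. In a second pair it gives the right side. The determinant of the
change of basis can be read off at infinity. All values of $N_1$, $N_2$ and $m$
are covered by the same computation.

Bordering a Gram matrix in order to impose linear constraints is a classical
device. Enlarged spaces of rational functions, linear constraints and block
elimination also appear in the recent work of Ma\~nas \cite{Man}, where they are
used to construct perturbed orthogonal polynomials and kernels in a much more
general setting. The contribution of the present paper is the proof of
Theorem~\ref{theorem:gen} by the comparison of bases in
Lemma~\ref{lemma:change}. No result of the papers just discussed is used in it.

\subsection{Organization of this paper}

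Section~\ref{section:proofs} contains the proof of Theorem~\ref{theorem:gen}.
Section~\ref{section:remarks} comments on its hypotheses.

\section{Proofs}
\label{section:proofs}

We recall Heine's formula in Section~\ref{subsection:heine}, compare the two
pairs of bases in Section~\ref{subsection:bases}, and deduce the theorem in
Section~\ref{subsection:proof}. We abbreviate $P=P_n^{[I,J,K,L]}$ and
$\sigma=I+J+K+L$, and we put
$$ \alpha(\xi)=\prod_{k}(\xi-v_k),\quad \beta(\eta)=\prod_{l}(\eta-w_l),\quad
r(\xi)=\frac{\prod_{i}(\xi-x_i)}{\alpha(\xi)},\quad
s(\eta)=\frac{\prod_{j}(\eta-y_j)}{\beta(\eta)}. $$

\subsection{Heine's formula}
\label{subsection:heine}

The following lemma is standard.

\begin{lemma}\label{lemma:heine} (The average as a Gram determinant:)
The matrix $G=\left(\langle rp_a,sq_b\rangle\right)_{a,b=0}^{n-1}$ satisfies
$\det G=(-1)^{n\sigma}H_nP$.
\end{lemma}

\begin{proof}
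The ratio in \eqref{average} equals $(-1)^{n\sigma}\prod_i r(\lam_i)s(\mu_i)$.
Since the $p_a$ and $q_b$ are monic,
$$ \Delta(\lam)\prod_i r(\lam_i)=\det\big(r(\lam_i)p_a(\lam_i)\big),\qquad
\Delta(\mu)\prod_i s(\mu_i)=\det\big(s(\mu_i)q_b(\mu_i)\big). $$
Andr\'eief's identity \cite{And} states that
$\int_{\er^n}\det(\phi_a(t_i))\det(\psi_b(t_i))\,dt=n!\det\left(\int_\er\phi_a\psi_b\right)$
whenever the products $\phi_a\psi_b$ are integrable. Apply it to the integral
against \eqref{density}, first in $\lam$ and then in $\mu$. This gives
$(-1)^{n\sigma}P=(n!)^2\det G/\widetilde Z_n$. The same calculation with $r=s=1$
gives $\widetilde Z_n=(n!)^2H_n$, by \eqref{bior}.
\end{proof}

\subsection{A bordered determinant and two pairs of bases}
\label{subsection:bases}

Let $E$ be the space of functions $u(\xi)/\alpha(\xi)$, where $u$ is a polynomial
of degree less than $n+I$. Let $F$ be the space of functions
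$u(\eta)/\beta(\eta)$, where $u$ is a polynomial of degree less than $n+J$. For
lists $f=(f_1,\ldots,f_{n+I})$ in $E$ and $g=(g_1,\ldots,g_{n+J})$ in $F$, define
\begin{equation}\label{Gamma}
\Gamma(f,g)=\det\begin{pmatrix}
0&-g_b(y_j)\\ f_a(x_i)&\langle f_a,g_b\rangle
\end{pmatrix}.
\end{equation}
The block rows are indexed by $j$ and by $a$, and the block columns by $i$ and by
$b$, so the matrix is square of size $n+I+J$.

From now on $f$ and $g$ are the lists
$$ f=\Big(\frac{1}{\alpha},\frac{\xi}{\alpha},\ldots,\frac{\xi^{I-1}}{\alpha},\
rp_0,\ldots,rp_{n-1}\Big),\qquad
g=\Big(\frac{1}{\beta},\frac{\eta}{\beta},\ldots,\frac{\eta^{J-1}}{\beta},\
sq_0,\ldots,sq_{n-1}\Big). $$
Their numerators are monic of degrees $0,1,2,\ldots$, so they are bases of $E$
and $F$. The second pair is
$$ f'=\Big(\frac{1}{\xi-v_1},\ldots,\frac{1}{\xi-v_K},\ p_0,\ldots,p_{N_1-1}\Big),\qquad
g'=\Big(\frac{1}{w_1-\eta},\ldots,\frac{1}{w_L-\eta},\ q_0,\ldots,q_{N_2-1}\Big). $$
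Because $N_1,N_2\geq0$, these lists lie in $E$ and $F$, and their lengths are
$K+N_1=n+I$ and $L+N_2=n+J$.

\begin{lemma}\label{lemma:change} (Change of basis:) We have
$$ \Gamma(f',g')=(-1)^L\prod_{k<l}(v_k-v_l)\,\prod_{k<l}(w_k-w_l)\ \Gamma(f,g). $$
\end{lemma}

\begin{proof}
Regard the lists as columns and write $f'=Tf$ and $g'=Sg$ with constant matrices
$T$ and $S$. Passing from $(f,g)$ to $(f',g')$ multiplies the matrix in
\eqref{Gamma} by $\mathrm{diag}(1,\ldots,1,T)$ on the left, and by the transpose
of $\mathrm{diag}(1,\ldots,1,S)$ on the right. Hence
$\Gamma(f',g')=\det T\,\det S\ \Gamma(f,g)$.

To find $\det T$, expand $f'=Tf$ at $\xi=\infty$ and compare the coefficients of
the $n+I$ powers $\xi^{-K},\ldots,\xi^{N_1-1}$. Since
$f_a=\xi^{a-1-K}(1+O(1/\xi))$, the coefficient matrix of $f$ is triangular with
unit diagonal. Since
$$ \frac{1}{\xi-v}=\xi^{-1}+v\,\xi^{-2}+v^2\xi^{-3}+\cdots, $$
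the coefficient matrix of $f'$ is block diagonal. Its first block is the
Vandermonde matrix $(v_k^{K-l})_{k,l=1}^K$. Its second block comes from the $p_a$
and is triangular with unit diagonal. So $\det T=\prod_{k<l}(v_k-v_l)$. The same
argument, with $1/(w-\eta)=-1/(\eta-w)$, gives
$\det S=(-1)^L\prod_{k<l}(w_k-w_l)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:gen}}
\label{subsection:proof}

Suppose first that $N_2\leq m\leq N_1$. We evaluate both determinants in
Lemma~\ref{lemma:change}.

\smallskip
\emph{The first pair of bases.} Since $r(x_i)=0$ and $s(y_j)=0$, we have
$$ \Gamma(f,g)=\det\begin{pmatrix}0&-B&0\\ A&*&*\\ 0&*&G\end{pmatrix}
=(-1)^{IJ+J}\det A\,\det B\,\det G, $$
where $A=\big(x_i^{a-1}/\alpha(x_i)\big)_{a,i=1}^I$ and
$B=\big(y_j^{b-1}/\beta(y_j)\big)_{j,b=1}^J$. Vandermonde's formula and
Lemma~\ref{lemma:heine} give
\begin{equation}\label{first}
\Gamma(f,g)=(-1)^{IJ+J+n\sigma}\,
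\frac{\Delta(x)\,\Delta(y)}{\prod_{i,k}(x_i-v_k)\,\prod_{j,l}(y_j-w_l)}\,H_nP.
\end{equation}

\smallskip
\emph{The second pair of bases.} By the definitions,
$$ \Gamma(f',g')=\det\begin{pmatrix}
0&-\dfrac{1}{w_l-y_j}&-q_b(y_j)\\[10pt]
-\dfrac{1}{v_k-x_i}&-\Big\langle\dfrac{1}{v_k-\xi},\dfrac{1}{w_l-\eta}\Big\rangle&-\Q_b(v_k)\\[10pt]
p_a(x_i)&\P_a(w_l)&h_a^2\,\delta_{a,b}
\end{pmatrix}. $$
The block rows are indexed by $j$, by $k$ and by $0\leq a<N_1$, and the block
columns by $i$, by $l$ and by $0\leq b<N_2$. For each $a<m$, take row $a$ of the
last block; it exists because $m\leq N_1$. Add $q_a(y_j)/h_a^2$ times this row to
row $j$ of the first block, and $\Q_a(v_k)/h_a^2$ times it to row $k$ of the
second block. Because $m\geq N_2$, this clears the entries $-q_b(y_j)$ and
$-\Q_b(v_k)$. The other four entries become \eqref{K11}--\eqref{K22}, so
$$ \Gamma(f',g')=\det\begin{pmatrix}
\K_{1,2}(x_i,y_j)&\K_{2,2}(w_l,y_j)&0\\
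\K_{1,1}(x_i,v_k)&\K_{2,1}(w_l,v_k)&0\\
p_a(x_i)&\P_a(w_l)&h_a^2\,\delta_{a,b}
\end{pmatrix}. $$
Interchange the first two block rows, and move the $N_2$ rows with $a<N_2$ to the
bottom. The matrix is now block triangular, with diagonal blocks
\eqref{matrix:a} and $\mathrm{diag}(h_0^2,\ldots,h_{N_2-1}^2)$. Therefore
\begin{equation}\label{second}
\Gamma(f',g')=(-1)^{JK+N_2(N_1-N_2)}\,H_{N_2}\det\mathcal K.
\end{equation}

\smallskip
Inserting \eqref{first} and \eqref{second} in Lemma~\ref{lemma:change} gives
$P=(-1)^{\epsilon}(H_{N_2}/H_n)\,R\det\mathcal K$, with
$$ \epsilon=L+IJ+J+n\sigma+JK+N_2(N_1-N_2). $$
Modulo $2$ we have $N_1-N_2\equiv\sigma$ and $n+N_2\equiv J+L$. Since
$(J+L)(J+L+1)$ is even,
$$ \epsilon\equiv(J+L)(\sigma+1)+J(I+K)\equiv(J+L)(I+K)+J(I+K)\equiv(I+K)L. $$
This proves \eqref{main} for $N_1\geq N_2$.

If $N_2\geq N_1$, apply this result with the roles of $M_1$ and $M_2$ exchanged.
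The quantities $P$, $R$ and $h_a^2$ stay the same, and the sign becomes
$(-1)^{(J+L)K}$. The matrix becomes \eqref{matrix:b} with its first two block
rows interchanged and its two block columns interchanged. Undoing these
interchanges contributes $(-1)^{IL+JK}$, so the total sign is again
$(-1)^{(I+K)L}$. \hfill$\square$

\section{Concluding remarks}
\label{section:remarks}

The proof uses the model only through the form of the density \eqref{density} and
the relations \eqref{bior}. It therefore applies to any weight $\omega$ that has
finite moments and admits biorthogonal polynomials, in agreement with the
generality of \cite{HO1}. The Cauchy two-matrix model \cite{BGS}, about which
\cite{Del} asks, is of this form, with
$\omega(\xi,\eta)=e^{-V(\xi)-W(\eta)}/(\xi+\eta)$ on the positive quadrant.

The hypothesis $N_1,N_2\geq0$ of \cite{Del} enters at one point. It says that $E$
and $F$ contain the Cauchy kernels $1/(\xi-v_k)$ and $1/(w_l-\eta)$. Formulas for
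the cases where it fails are given in \cite{HO1}.

\end{document}
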